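\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A complete Erd\H{o}s-Ko-Rado theorem\\ for uniform partition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two partitions of a set are {\em $t$-intersecting} if they share at least $t$ classes. Meagher and Moura conjectured that, for partitions into $k$ classes of size $c$, a largest $t$-intersecting system can always be found in a short explicit list, as in the Ahlswede-Khachatrian Theorem for sets.

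We prove this conjecture, and identify all the largest systems, for every $c\geq 3$ and all $k$ and $t$. For $c=2$, the case of perfect matchings in a complete graph, we do the same for all $t$ once $k$ exceeds an absolute constant. Only finitely many triples $(c,k,t)$ are left open. The proofs are elementary.
\end{abstract}

\section{Introduction}

The Erd\H{o}s-Ko-Rado Theorem~\cite{EKR} describes the largest $t$-intersecting uniform set systems on a large ground set. On smaller ground sets other systems take over. Frankl~\cite{Frankl} proposed a list of them, and Ahlswede and Khachatrian~\cite{AK} proved that his list is complete. In this paper, we consider the same problem for uniform partitions.

We follow the notation of Meagher's thesis~\cite{thesis}. For $n=ck$, let $\U^n_k$ be the set of all partitions of $[1,n]$ into $k$ classes of size $c$, and let $U(n,k)=|\U^n_k|$. A partition is regarded as the set of its classes. A system $\F\subseteq\U^n_k$ is {\em $t$-intersecting} if $|P\cap Q|\geq t$ for all $P,Q\in\F$.

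\begin{defn}[{\em The Systems $\PP_i$}]
For $0\leq i\leq (k-t)/2$, fix $t+2i$ pairwise disjoint $c$-sets. The system $\PP_i=\PP_i(n,k,t)$ consists of the partitions in $\U^n_k$ that have at least $t+i$ of these sets as classes. Any other choice of the $c$-sets gives a {\em copy} of $\PP_i$. The copies of $\PP_0$ are the {\em trivially} $t$-intersecting systems.
\end{defn}

Each $\PP_i$ is $t$-intersecting. Meagher and Moura (\cite{MM} and~\cite[Section 7.2]{thesis}) proved that the trivial systems are the largest in three cases:
\begin{enumerate}
\item $t=1$;
\item $n$ is large relative to $k$ and $t$;
\item $c\geq t+2$ and $n$ is large relative to $c$ and $t$.
\end{enumerate}
They conjectured that for all parameters one of the systems $\PP_i$ is a largest system (see~\cite[Section 7.4]{thesis}).

The later results that we know of all concern ranges where $\PP_0$ is the largest. Kupavskii~\cite{Kup} settled the range $c\geq 3$, $k\geq 1000$, $t\leq k/2$. For $c=2$, Lindzey~\cite{Lindzey} settled the case where $t$ is fixed and $k$ is large, and Fallat, Meagher and Shirazi~\cite{FMS} proved the bound for $t=2$. Godsil and Meagher~\cite{GM} conjectured that, for $c=2$, the trivial systems are largest whenever $2k\geq 3t+2$. (A theorem on $t$-intersecting perfect matchings was announced in the preprint~\cite{pre}, but the later paper~\cite{FMS} treats this statement as open.)

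For permutations, the analogous conjecture is due to Ellis, Friedgut and Pilpel~\cite{EFP}. After work of Kupavskii~\cite{KupPerm} and Saengrungkongka~\cite{Sae}, it was proved for all sufficiently large symmetric groups by Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS}.

Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $k_0$ with the following property. Let $k\geq t\geq 1$ and $n=ck$, and assume that either $c\geq 3$, or $c=2$ and $k\geq k_0$. If $\F\subseteq\U^n_k$ is a $t$-intersecting partition system, then
\[
|\F|\leq \max_{0\leq i\leq (k-t)/2}|\PP_i(n,k,t)|.
\]
Moreover, equality holds if and only if $\F$ is a copy of a system $\PP_i$ that attains the maximum.
\end{thm}

For $c\geq 3$ this is the whole conjecture. For $c=2$ it falls short by finitely many pairs $(k,t)$, and we have not computed $k_0$.

Meagher~\cite[Section 9.1]{thesis} also asked for the exact range in which the trivial systems are the largest. We obtain a closed answer when $k-t$ is large.

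\begin{cor}\label{threshold}
For each $c\geq 2$ there is a number $m_1(c)$ such that, if $k-t\geq m_1(c)$, then a trivially $t$-intersecting system is a largest $t$-intersecting system in $\U^{ck}_k$ if and only if
\[
t<\binom{c(k-t)-1}{c-1}.
\]
In this case there are no other largest systems. In particular, the conjecture of Godsil and Meagher holds for all sufficiently large $k$.
\end{cor}

\subsubsection*{Overview of the Paper}

In Section~\ref{sec:balls}, we view the systems $\PP_i$ as balls in a Hamming metric and bound the size of smaller balls. In Section~\ref{sec:covers}, we show that a system which fits in no such ball has a sizeable part in one of the smaller balls. Section~\ref{sec:c3} treats $c\geq 3$, Section~\ref{sec:c2} treats $c=2$, and Section~\ref{sec:threshold} contains the proof of Corollary~\ref{threshold}.

Two of our tools are adapted from earlier work. Lemma~\ref{branch} is a form of the branching argument with $t$-covers, which is related to the kernel method of Hajnal and Rothschild~\cite{HR} used in~\cite{MM}. Lemma~\ref{peel} is a form of the peeling procedure of Kupavskii and Zakharov~\cite{KZ,Kup}. Describing a member by its difference from a fixed one goes back to Frankl and Deza~\cite{FD} and is central in~\cite{KKLS}. The additional idea here is to start each round of branching from the centre of a smallest ball containing the system. This makes the number of branches independent of $t$, and we never need to know which $\PP_i$ is the largest.

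\section{Balls of Partitions}\label{sec:balls}

Throughout, $c\geq 2$, and $\F\subseteq\U^n_k$ is a non-empty $t$-intersecting system. We set
\[
m=k-t,\qquad M=\max_i|\PP_i|,\qquad U_j=U(cj,j),\qquad r_j=\frac{U_j}{U_{j-1}}=\binom{cj-1}{c-1},
\]
with $U_0=1$. The numbers $r_j$ are strictly increasing in $j$, and $M\geq|\PP_0|=U_m$. A {\em class} is any $c$-subset of $[1,n]$, and a {\em packing} is a set of pairwise disjoint classes.

Two partitions $P,Q$ are $t$-intersecting exactly when $|P\sd Q|\leq 2m$. Distinct partitions have $|P\sd Q|\geq 4$.

\begin{lemma}\label{small}
If $m\leq 2$, then $\F$ is contained in a copy of $\PP_0$.
\end{lemma}
\begin{proof}
This is clear if $|\F|=1$, which always holds when $m\leq 1$. Let $m=2$ and let $P,Q\in\F$ be distinct, so that $|P\cap Q|=t$. Suppose that $R\in\F$ does not contain $P\cap Q$. Then $R$ contains a class of $P\setminus Q$ and a class of $Q\setminus P$. These two classes are disjoint and lie in the same $2c$-set, so they are complementary in it. This forces $P=Q$, a contradiction.
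\end{proof}

From now on we assume $m\geq 3$.

\subsection{Nodes and Balls}

\begin{defn}[{\em Node, Ball, Child}]
A {\em node} is a pair $(N,\delta)$, where $N$ is any set of classes and $\delta$ is an integer with $|N|\equiv t+\delta\pmod 2$. We call $N$ its {\em centre} and $\delta$ its {\em level}. Its {\em ball} is
\[
\B(N,\delta)=\{P\in\U^n_k: |P\sd N|\leq m-\delta\}.
\]
For a class $A$, the {\em child at $A$} is the node $(N\sd\{A\},\delta+1)$. For a system $\HH$, we write $\HH(N,\delta)=\HH\cap\B(N,\delta)$.
\end{defn}

We will use the following three facts.
\begin{enumerate}
\item[(B1)] Every partition $P$ has $|P\sd N|\equiv m-\delta\pmod 2$. If $|P\sd N|<m-\delta$, then $P$ is in the ball of every child. If $|P\sd N|=m-\delta$, then $P$ is in the ball of the child at $A$ if and only if $A\in P\sd N$.
\item[(B2)] If $N$ is a packing, write $|N|=t+\delta+2x$ and call $x$ the {\em index} of the node. Then $x\leq(m-\delta)/2$ and $\B(N,\delta)=\{P:|N\setminus P|\leq x\}$. The ball is empty if $x<0$. If $\delta=0$ and $x\geq 0$, it is a copy of $\PP_x$.
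\item[(B3)] If $N$ is not a packing, it contains two classes that meet, and every partition omits one of them. By (B1), the ball is contained in the union of the balls of two children.
\end{enumerate}

\subsection{Bounds on the Size of a Ball}

For $0\leq\delta\leq m-1$ and $x\leq(m-\delta)/2$, define
\[
w(x,\delta)=\prod_{g=m-x-\delta+1}^{m-x}\frac{1}{r_g-1}.
\]
Every $g$ in this product is at least $2$. With $f=m-x-\delta$, we have
\begin{equation}\label{wratio}
w(x,\delta+1)=\frac{w(x,\delta)}{r_f-1},\qquad
w(x-1,\delta+1)=\frac{w(x,\delta)}{r_{m-x+1}-1},
\end{equation}
whenever the left sides are defined.

\begin{lemma}\label{packingball}
Let $0\leq\delta\leq m-1$. If $N$ is a packing and $(N,\delta)$ has index $x$, then $|\B(N,\delta)|\leq w(x,\delta)M$.
\end{lemma}
\begin{proof}
We use induction on $x$ and, for fixed $x$, on $\delta$. The cases $x<0$ and $\delta=0$ follow from (B2). Let $x\geq 0$ and $\delta\geq 1$, and set $f=m-x-\delta$. Choose $A\in N$ and let $N'=N\setminus\{A\}$. The node $(N',\delta-1)$ has index $x$, and the node $(N',\delta+1)$ has index $x-1$. A partition in $\B(N,\delta)\setminus\B(N',\delta+1)$ contains $A$ and omits exactly $x$ classes of $N'$.

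Fix an $x$-subset $X$ of $N'$, and let $\mathcal{D}_X$ be the set of partitions $P$ with $N'\setminus P=X$. The sets $\mathcal{D}_X$ are disjoint subsets of $\B(N',\delta-1)$. The packing $N'\setminus X$ leaves $c(f+1)$ points uncovered. Fix a point $p\in A$. There are $r_{f+1}$ classes $Z$ that contain $p$ and consist of uncovered points, and none of them is in $X$.

The members of $\mathcal{D}_X$ that contain $Z$ correspond to the uniform partitions of a $cf$-set that avoid $x'$ given disjoint classes. Here $x'\leq x$ is the number of classes of $X$ that are disjoint from $Z$. The number of such partitions does not increase with $x'$, and $x'=x$ when $Z=A$. Thus at most $|\mathcal{D}_X|/r_{f+1}$ members of $\mathcal{D}_X$ contain $A$, and so
\[
|\B(N,\delta)|\leq\frac{|\B(N',\delta-1)|}{r_{f+1}}+|\B(N',\delta+1)|.
\]
If $x=0$ the last term is zero, and if $x\geq 1$ then $\delta+1\leq m-1$. By induction and Equation~(\ref{wratio}), the right side is at most
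\[
\left(\frac{r_{f+1}-1}{r_{f+1}}+\frac{1}{r_{m-x+1}-1}\right)w(x,\delta)M.
\]
Since $m-x+1\geq f+2$, we have $r_{m-x+1}-1\geq r_{f+1}$, and the factor in parentheses is at most $1$.
\end{proof}

For fixed $\delta$, the largest value of $w(x,\delta)$ is
\[
\theta_\delta=\prod_{l=1}^{\delta}\frac{1}{r_{h-l+1}-1},\qquad\mbox{where } h=\left\lceil\frac{m+\delta}{2}\right\rceil.
\]
For $\delta\leq m-2$, comparing the two products gives
\begin{equation}\label{thetaratio}
\theta_\delta/\theta_{\delta+1}=r_g-1\quad\mbox{for some integer } g>(m-\delta)/2.
\end{equation}
Indeed, $g=h-\delta$ if $m+\delta$ is odd, and $g=h+1$ if $m+\delta$ is even. In particular, the ratio is at least $2$.

Let $\beta_\delta M$ denote the size of a largest ball of level $\delta$.

\begin{lemma}\label{ball}
For $0\leq\delta\leq m-1$, we have $\beta_\delta\leq\theta_\delta$. Further, $\beta_{m-1}M\leq 1$, $\beta_{m-2}M\leq U_2$ and $\beta_1\leq 1/4$.
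\end{lemma}
\begin{proof}
A ball of level $m-1$ has radius $1$, so it has at most one member. Also, $\theta_{m-1}M\geq U_m/(r_2\cdots r_m)=1$. The first claim now follows by downward induction on $\delta$. For packings we use Lemma~\ref{packingball}, and for other centres we use (B3) and Equation~(\ref{thetaratio}).

A non-empty ball of level $m-2$ has $U_2$ members if its centre is a packing of size $k-2$. It has one member if its centre is a partition, and at most two otherwise. Finally, if $m\geq 4$ then $\theta_1\leq 1/(r_3-1)\leq 1/4$, and if $m=3$ then $\beta_1\leq U_2/U_3\leq 1/5$.
\end{proof}

\section{Covers of a Partition System}\label{sec:covers}

\begin{defn}[{\em Cover, Order}]
A node $(T,j)$ is a {\em cover} of a system $\G$ if $|P\sd T|\leq m+j$ for all $P\in\G$, that is, if $\G\subseteq\B(T,-j)$. For non-empty $\G$, let $u(\G)$ be the least level of a cover of $\G$. We say that $\G$ has {\em order at most $L$} if every member of $\G$ lies in $\B(T,j)$ for some cover $(T,j)$ of $\G$ with $j\leq L$.
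\end{defn}

A non-empty system of order at most $L$ has $u(\G)\leq L$. For each $Q\in\F$, the node $(Q,m)$ is a cover of $\F$, so $\F$ has order at most $m$.

Every child of a cover is a cover. So if $u(\G)\leq 0$, then $\G$ is contained in a ball of level $0$. If $\F$ is contained in such a ball, then by (B2), (B3) and Lemma~\ref{ball}, either $\F$ is contained in a copy of some $\PP_i$, or $|\F|\leq 2\beta_1M\leq M/2$. Therefore, to prove Theorem~\ref{main} it is enough to show that
\begin{equation}\label{goal}
u(\F)\geq 1\quad\mbox{implies}\quad|\F|<M.
\end{equation}

In the next two lemmas, $\G$ is a non-empty system of order at most $L$ with $u=u(\G)\geq 1$. For $\delta\geq -u$, set
\[
a_\delta=\max\left\{1,\left\lceil\frac{u-\delta}{2}\right\rceil\right\},\qquad
\kappa_\delta=2+\frac{L+\delta}{a_\delta}.
\]
For $1\leq l\leq u$, we have $\kappa_{u-2l}=(L+u)/l$ and $\kappa_{u-2l+1}=(L+u+1)/l$. Thus
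\begin{equation}\label{K}
\kappa_{-u}\cdots\kappa_{u-1}=K(L,u):=\frac{\big((L+u)(L+u+1)\big)^u}{(u!)^2}.
\end{equation}
Also, $\kappa_\delta\leq L+\delta+2$ for every $\delta\geq -u$.

\begin{lemma}\label{branch}
Let $(N,\delta)$ be a node with $\delta\geq -u$ that is not a cover of $\G$, and let $\HH\subseteq\G$. Then $(N,\delta)$ has a child $(N',\delta+1)$ with
\[
|\HH(N,\delta)|\leq\kappa_\delta\,|\HH(N',\delta+1)|.
\]
\end{lemma}
\begin{proof}
Choose $Q\in\G$ with $|Q\sd N|$ as large as possible, and write $|Q\sd N|=m+u'$. Then $u'\equiv\delta\pmod 2$ and $(N,u')$ is a cover. Hence $u'\geq u$ and $u'>\delta$, which gives $u'\geq\delta+2a_\delta$.

Let $(T,j)$ be a cover with $j\leq L$ and $Q\in\B(T,j)$. By the triangle inequality, $|N\sd T|\geq(m+u')-(m-j)$. So $|N\sd T|=\delta+j+2a$ for some integer $a\geq a_\delta$. Note that $\delta+j\geq 0$, since $j\geq u$.

We claim that each $P\in\HH(N,\delta)$ lies in the balls of at least $a$ of the children at classes in $N\sd T$. If $|P\sd N|<m-\delta$, then $P$ lies in all of them. Otherwise,
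\[
m+j\geq|P\sd T|=(m-\delta)+(\delta+j+2a)-2\,|(P\sd N)\cap(N\sd T)|,
\]
so at least $a$ classes of $N\sd T$ are in $P\sd N$, and the claim follows from (B1). The lemma follows by averaging, since $|N\sd T|/a=2+(\delta+j)/a\leq\kappa_\delta$.
\end{proof}

\begin{lemma}\label{peel}\hfill
\begin{enumerate}
\item Let $\ell\geq 0$, and let $\HH\subseteq\G$ have no member in the ball of a cover of $\G$ of level less than $\ell$. Then there is a node $(N,\ell)$ with
\[
|\HH|\leq\kappa_{-u}\cdots\kappa_{\ell-1}\,|\HH(N,\ell)|.
\]
If $\ell\leq u$, this applies to $\HH=\G$. In particular, $|\G|\leq K(L,u)\beta_uM$.
\item For $\ell\geq u$, there is a subsystem $\G'\subseteq\G$, possibly empty, of order at most $\ell-1$ with
\[
|\G\setminus\G'|\leq K(L,u)\prod_{\delta=u}^{\ell-1}(L+\delta+2)\cdot\beta_\ell M.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\HH$ is non-empty. For a cover $(T,u)$ of $\G$, we have $\HH(T,-u)=\HH$. A node of level less than $\ell$ whose ball meets $\HH$ is not a cover of $\G$. So we can apply Lemma~\ref{branch} repeatedly, starting at $(T,-u)$, until we reach level $\ell$. This proves the first part.

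For the second part, let $\G'$ consist of the members of $\G$ that lie in the ball of a cover of $\G$ of level less than $\ell$. Every cover of $\G$ is a cover of $\G'$, so $\G'$ has order at most $\ell-1$. Now apply the first part to $\HH=\G\setminus\G'$.
\end{proof}

\begin{cor}\label{direct}
Assume $u=u(\F)\geq 1$. Set $v=\min\{u,m-1\}$ and $h=\lceil(m+v)/2\rceil$. Then $v\leq h-1$ and
\[
|\F|\leq M\prod_{l=1}^{v}\frac{2h(2h+1)}{l^2\,(r_{h-l+1}-1)}.
\]
\end{cor}
\begin{proof}
If $u\leq m-1$, this follows from $|\F|\leq K(m,u)\theta_uM$ and $m+u\leq 2h$. If $u=m$, then $h=m$, and we use the first part of Lemma~\ref{peel} with $\ell=m-1$. Here
\[
\kappa_{-m}\cdots\kappa_{m-2}=\frac{K(m,m)}{2m+1}=\frac{2}{m}\cdot\frac{\big(2m(2m+1)\big)^{m-1}}{((m-1)!)^2},
\]
and $\beta_{m-1}\leq\theta_{m-1}$.
\end{proof}

\section{Complete Theorem for $c\geq 3$}\label{sec:c3}

In this section $c\geq 3$, so that
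\[
r_g-1\geq\binom{3g-1}{2}-1=\tfrac{9}{2}\,g(g-1).
\]
In particular, $r_2\geq 10$, $r_3\geq 28$ and $r_4\geq 55$. We need one technical lemma.

\begin{lemma}\label{product}
If $h\geq 4$ and $2\leq v\leq h-1$, then
\[
\prod_{l=1}^{v}\frac{2h(2h+1)}{l^2\,(r_{h-l+1}-1)}\leq\frac{8}{9}.
\]
\end{lemma}
\begin{proof}
The $l$-th factor is at most
\[
R_l=\frac{4h(2h+1)}{9\,l^2(h-l+1)(h-l)}.
\]
For $2\leq l\leq h-1$, we have $l(h-l+1)\geq 2(h-1)$ and $l(h-l)\geq h-1$. Thus
\[
R_1=\frac{4(2h+1)}{9(h-1)},\qquad R_2=\frac{h(2h+1)}{9(h-1)(h-2)},\qquad R_l\leq\frac{2h(2h+1)}{9(h-1)^2}\quad(l\geq 3).
\]
These three expressions decrease with $h$, and at $h=4$ they equal $4/3$, $2/3$ and $8/9$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main} for $c\geq 3$.}
Let $u=u(\F)\geq 1$. By (\ref{goal}), we must show that $|\F|<M$. From Lemma~\ref{ball},
\begin{equation}\label{smallbeta}
\beta_1\leq\tfrac{1}{28},\ \ \beta_2\leq\tfrac{1}{280}\quad\mbox{if } m=3;\qquad
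\beta_1\leq\tfrac{1}{27},\ \ \beta_2\leq\tfrac{1}{1540}\quad\mbox{if } m=4.
\end{equation}

\medskip\noindent{\bf Case 1.} $u\geq 2$ and $m+u\geq 7$.

In Corollary~\ref{direct} we have $v\geq 2$ and $h\geq 4$. By Lemma~\ref{product}, $|\F|\leq\frac89M$.

\medskip\noindent{\bf Case 2.} $u=2$ and $m\in\{3,4\}$.

We have $|\F|\leq K(m,2)\beta_2M$, where $K(3,2)=225$ and $K(4,2)=441$. By (\ref{smallbeta}), this is less than $M$.

\medskip\noindent{\bf Case 3.} $u=m=3$.

By Lemma~\ref{peel}, there is a node $(N,1)$ with
\[
|\F|\leq 2\cdot\tfrac73\cdot 3\cdot\tfrac72\cdot|\F(N,1)|=49\,|\F(N,1)|.
\]
We claim that $|\F(N,1)|\leq 2$. By (B2) and (B3), this holds unless $N$ is a packing of size $k-2$. In that case, since $(N,1)$ is not a cover, some $Q\in\F$ has $|Q\cap N|<t$. Every $P\in\F(N,1)$ must then contain a class of $Q$ inside the $2c$ points that $N$ leaves uncovered. Such a class determines $P$, and two such classes are complementary, so there is at most one $P$. Thus $|\F|\leq 98<280\leq M$.

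\medskip\noindent{\bf Case 4.} $u=1$.

By the second part of Lemma~\ref{peel} with $\ell=2$, there is a subsystem $\G\subseteq\F$ of order at most $1$ with
\[
|\F\setminus\G|\leq(m+1)(m+2)(m+3)\beta_2M.
\]
Assume that $\G$ is non-empty. If $u(\G)=1$, then $|\G|\leq K(1,1)\beta_1M=6\beta_1M$. Otherwise $\G\subseteq\F(N,0)$ for some node $(N,0)$. This node is not a cover of $\F$, so Lemma~\ref{branch}, applied to $\F$, gives $|\G|\leq(m+2)\beta_1M$. In all cases,
\[
|\F|/M\leq(m+1)(m+2)(m+3)\beta_2+\max\{6,m+2\}\,\beta_1.
\]

For $m=3$ the right side is at most $\frac{120}{280}+\frac{6}{28}<1$, and for $m=4$ it is at most $\frac{210}{1540}+\frac{6}{27}<1$. For $m\geq 5$, Lemma~\ref{product} with $v=2$ and $h=\lceil(m+2)/2\rceil$ gives $K(m,2)\theta_2<1$. Also, $\theta_1\leq 8/(9(m^2-1))$. Hence
\[
|\F|/M\leq\frac{4(m+1)}{(m+2)(m+3)}+\frac{8(m+2)}{9(m^2-1)}\leq\frac37+\frac{7}{27}<1.
\]
This completes the proof for $c\geq 3$.\qed

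\section{Complete Theorem for $c=2$}\label{sec:c2}

In this section $c=2$, so $r_g-1=2(g-1)$ and
\begin{equation}\label{theta2}
\theta_\delta\leq(m-\delta)^{-\delta}.
\end{equation}
We treat large $m$ and fixed $m$ separately.

\subsection{Systems with $k-t$ Large}

For $c=2$, the loss in Lemma~\ref{branch} can be as large as the gain in Lemma~\ref{ball}. The next lemma saves a factor of about $2$ at each level by using only children whose centres are packings.

\begin{lemma}\label{packbranch}
Let $0\leq\delta\leq m-3$ and $\gamma\geq 0$, and let $\HH\subseteq\F$. Let $N$ be a packing such that $(N,\delta)$ has index $x\geq 0$ and is not a cover of $\F$. Assume that
\[
|\HH(N',\delta+1)|\leq\gamma\,w(x',\delta+1)M
\]
for every child $(N',\delta+1)$ whose centre is a packing, where $x'$ is the index of the child. Then
\[
|\HH(N,\delta)|\leq\lambda_\delta\,\gamma\,w(x,\delta)M,\qquad\mbox{where }\lambda_\delta=\frac12+\frac{1}{m-\delta-2}+\frac{\delta+3}{m+\delta}.
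\]
\end{lemma}
\begin{proof}
Set $f=m-x-\delta$, so that $2f\geq m-\delta$. Choose $Q\in\F$ with $|Q\sd N|=m+\delta+2a$ for some integer $a\geq 1$. Let $Y_1$ be the set of classes of $Q$ that are disjoint from all classes of $N$. Let $Y_2=N\setminus Q$ and $Y=Y_1\cup Y_2$. Then
\[
|Y_1|\leq k-|N|=f-x,\qquad|Y_2|=x+\delta+a.
\]
The children at classes in $Y$ have packings as centres. Their index is $x$ for $Y_1$ and $x-1$ for $Y_2$.

We claim that each $P\in\HH(N,\delta)$ lies in the balls of at least $a'=\lceil a/3\rceil$ of these children. Since $|Y|\geq a$, by (B1) we may assume that $|P\sd N|=m-\delta$. As $|P\sd Q|\leq 2m$, at least $a$ classes lie in both $P\sd N$ and $Q\sd N$.

If such a class is not in $Y$, then it belongs to $(P\cap Q)\setminus N$ and meets some $A\in N$. This $A$ is in neither $P$ nor $Q$, so $A\in Y\cap(P\sd N)$. Each $A$ meets at most two classes of $P$. Hence $|Y\cap(P\sd N)|\geq a/3$, and the claim follows.

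By the claim and Equation~(\ref{wratio}),
\[
a'\,|\HH(N,\delta)|\leq\left(\frac{f-x}{2f-2}+\frac{x+\delta+a}{2(f+\delta)}\right)\gamma\,w(x,\delta)M.
\]
The factor in parentheses is at most
\[
\frac{f}{2f-2}+\frac{\delta+a}{2(f+\delta)}\leq\frac12+\frac{1}{m-\delta-2}+\frac{\delta+3a'}{m+\delta}\leq a'\lambda_\delta.\qedhere
\]
\end{proof}

\begin{prop}\label{largem}
Let $c=2$. If $u(\F)\geq 1$, then $|\F|\leq(\frac12+o(1))M$ as $m\to\infty$, uniformly in $t$.
\end{prop}
\begin{proof}
Let $u=u(\F)$, and assume that $m$ is large. The proof has three steps.

\medskip\noindent{\bf Step 1.} We may assume that $u\leq 10\sqrt m$.

Let $v$ and $h$ be as in Corollary~\ref{direct}, so that $4\leq h\leq m$. We have $v!\geq(v/e)^v$. The $v$ largest factors of $(h-1)!$ have product at least $((h-1)/e)^v$. So the corollary gives
\[
\frac{|\F|}{M}\leq\left(\frac{e^3h(2h+1)}{(h-1)v^2}\right)^v\leq\left(\frac{3e^3m}{v^2}\right)^v.
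\]
If $u>10\sqrt m$, then $v\geq 10\sqrt m$, and this is at most $0.61^{10\sqrt m}=o(1)$.

\medskip\noindent{\bf Step 2.} All but $o(M)$ members of $\F$ form a system of order at most $L=\lfloor m/10\rfloor$.

Let $\G$ consist of the members of $\F$ that lie in the ball of a cover of $\F$ of level at most $L$. Then $\G$ has order at most $L$. Let $\HH=\F\setminus\G$. We claim that for $0\leq\delta\leq L$, every node $(N,\delta)$ satisfies
\[
|\HH(N,\delta)|\leq(2/3)^{L-\delta}\,\theta_\delta M,
\]
and that $\theta_\delta$ can be replaced by $w(x,\delta)$ if $N$ is a packing and the index is $x$.

For $\delta=L$, this follows from Lemmas~\ref{packingball} and~\ref{ball}. We continue by downward induction. We may assume that $\HH(N,\delta)$ is non-empty, so $(N,\delta)$ is not a cover of $\F$. If $N$ is a packing, we use Lemma~\ref{packbranch}, in which $\lambda_\delta\leq\frac12+\frac1{11}+o(1)<\frac23$. If not, we use (B3) and the inequality $\theta_{\delta+1}\leq\theta_\delta/3$, which follows from Equation~(\ref{thetaratio}). This proves the claim.

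Now apply the first part of Lemma~\ref{peel} to $\HH\subseteq\F$ with $\ell=0$. Since $\kappa_\delta\leq m+2$ for $\delta<0$, we get
\[
|\HH|\leq(m+2)^{10\sqrt m}\,(2/3)^L\,M=o(M).
\]

\medskip\noindent{\bf Step 3.} We have $|\G|\leq(\frac12+o(1))M$.

Set $\G_L=\G$. For $j=L,L-1,\dots$, suppose that $\G_j$ has order at most $j$. If $\G_j$ is empty or $u(\G_j)\leq 0$, we stop; this happens at the latest when $j=0$. Otherwise $s=u(\G_j)$ satisfies $1\leq s\leq j$. The second part of Lemma~\ref{peel}, with $\ell=j$, gives a subsystem $\G_{j-1}$ of order at most $j-1$ with
\[
\frac{|\G_j\setminus\G_{j-1}|}{M}\leq\frac{(2j)^s}{(s!)^2}\,(2j+1)^j\,\theta_j\leq 2\left(\frac{e(2j+1)}{m-j}\right)^j.
\]
Here we used Inequality~(\ref{theta2}), together with $j^s/s!\leq e^j$ and $2^s/s!\leq 2$.

The fraction in parentheses is at most $2/3$ for all $j\leq L$, and it tends to $0$ for each fixed $j$. So the sum of these bounds over $j$ is $o(1)$.

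The system at which we stop is contained in $\F(N,0)$ for some node $(N,0)$, and this node is not a cover of $\F$. If $N$ is not a packing, then $|\F(N,0)|\leq 2\theta_1M=o(M)$. If $N$ is a packing, then Lemma~\ref{packbranch} applies with $\HH=\F$, and with $\gamma=1$ by Lemma~\ref{packingball}. It gives $|\F(N,0)|\leq\lambda_0M=(\frac12+o(1))M$.
\end{proof}

\subsection{Systems with $k-t$ Fixed}

The result of this subsection is the analogue of a theorem of Frankl and Deza~\cite{FD} for permutations. We use the Erd\H{o}s-Ko-Rado Theorem~\cite{EKR} in the following form. If $k>2s$, an intersecting system of $s$-subsets of a $k$-set has at most $\binom{k-1}{s-1}$ members, and equality holds only if it consists of all $s$-subsets containing some fixed element.

\begin{prop}\label{fixedm}
Let $c=2$ and fix $m\geq 3$. If $k$ is sufficiently large and $u(\F)\geq 1$, then $|\F|<M$.
\end{prop}
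\begin{proof}
Set $i=\lfloor m/2\rfloor$. All implied constants depend only on $m$. Since $m-i\geq 2$, every $i$-subset of the classes defining $\PP_i$ is exactly the set omitted by some partition. Thus $M\geq\binom{t+2i}{i}=\Omega(k^i)$.

If a node of level $\delta\geq 1$ has a packing as its centre and has index $x$, then its ball has $O(k^x)$ members. Here $x\leq i-1$, unless $m$ is odd, $\delta=1$ and the centre is a partition. By (B3) and downward induction from level $m-1$, every ball of level at least $1$ has $O(k^{i-1})$ members, with this one exception.

Suppose that $|\F|\geq M$. By Lemma~\ref{peel} with $\ell=1$, some node $(N,1)$ has $|\F(N,1)|=\Omega(k^i)$. So $m=2i+1$ and $N$ is a partition. Further, $(N,1)$ is a cover of $\F$, since otherwise Lemma~\ref{branch} would give a ball of level $2$ with $\Omega(k^i)$ members. Hence $|N\setminus P|\leq i+1$ for all $P\in\F$.

The sets $N\setminus P$ of size $i+1$, for $P\in\F$, are pairwise intersecting. Indeed, if $N\setminus P$ and $N\setminus Q$ were disjoint, then $P$ and $Q$ would share no class outside $N$, and so $|P\cap Q|=k-2i-2=t-1$. Each $(i+1)$-subset of $N$ equals $N\setminus P$ for the same number $D>0$ of partitions $P\in\U^n_k$. By the Erd\H{o}s-Ko-Rado Theorem,
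\[
M\leq|\F|\leq|\B(N,1)|+\binom{k-1}{i}D=|\PP_i|\leq M.
\]
Equality forces $\F=\B(N\setminus\{A\},0)$ for some $A\in N$, contradicting $u(\F)\geq 1$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main} for $c=2$.}
By Proposition~\ref{largem}, there is an absolute constant $m_0$ such that (\ref{goal}) holds whenever $m\geq m_0$. Choose $k_0$ so that Proposition~\ref{fixedm} applies for all $k\geq k_0$ and each of the finitely many $m$ with $3\leq m<m_0$. The case $m\leq 2$ is Lemma~\ref{small}.\qed

\section{The Exact Range for Trivial Systems}\label{sec:threshold}

\noindent{\bf Proof of Corollary~\ref{threshold}.}
Fix $c$ and let $m$ be large, so that Theorem~\ref{main} applies. Since $|\PP_1|=(t+2)U_{m-1}-(t+1)U_{m-2}$, we have
\[
|\PP_1|-|\PP_0|=\big((t+2-r_m)\,r_{m-1}-(t+1)\big)\,U_{m-2}.
\]
The factor in parentheses increases with $t$. It equals $r_{m-1}-r_m<0$ at $t=r_m-1$. It equals $2r_{m-1}-r_m-1$ at $t=r_m$, which is positive for large $m$. So $|\PP_1|<|\PP_0|$ if $t<r_m$, and $|\PP_1|>|\PP_0|$ otherwise.

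Now let $t<r_m$ and $2\leq i\leq m/2$. Then
\[
\frac{|\PP_i|}{|\PP_0|}\leq\binom{t+2i}{i}\frac{U_{m-i}}{U_m}\leq\frac{1}{i!}\left(\frac{r_m+2i}{r_{m-i+1}}\right)^i.
\]
The fraction in parentheses is at most $2^c$, so the right side is less than $1$ once $i$ exceeds a number depending only on $c$. For each of the remaining values of $i$, the right side tends to $1/i!$ as $m\to\infty$. Thus $|\PP_i|<|\PP_0|$ for all $i\geq 1$.

For $c=2$, the condition $t<r_m$ reads $2k\geq 3t+2$. It implies $m>k/3$, so $m$ is large whenever $k$ is.\qed

\medskip
Some lower bound on $k-t$ is needed in Corollary~\ref{threshold}. For $c=4$, $t=400$ and $k=404$, we have $t<r_4=455$, but
\[
|\PP_2|=1+34\binom{404}{2}=2767805>2627625=|\PP_0|.
\]

\section{Conclusion}

Theorem~\ref{main} proves the conjecture of Meagher and Moura for all triples $(c,k,t)$, except for finitely many with $c=2$. Our estimates for $c=2$ gain only a factor of about $2$ at each level, and for small $k-t$ this does not pay for the branching below level $0$. We end with two questions.

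\begin{quest}
Does Theorem~\ref{main} hold for $c=2$ and every $k$?
\end{quest}

\begin{quest}
By Proposition~\ref{largem} and the remarks before (\ref{goal}), for $c=2$ and $k-t\to\infty$, a $t$-intersecting system that lies in no copy of any $\PP_i$ has at most $(\frac12+o(1))M$ members. Can $\frac12$ be replaced by $1-e^{-1/2}$? This would correspond to the constant $1-e^{-1}$ obtained for permutations in~\cite{KKLS}.
\end{quest}

\end{document}
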